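\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\calA}{\mathcal A}
\newcommand{\DeltaA}{\Delta_{\calA}}
\newcommand{\SO}{\textup{(SO)}}
\newcommand{\LM}{\textup{(LM)}}
\newcommand{\NF}{\textup{(NF)}}
\newcommand{\AG}{\textup{(AG)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[No Spurious Minima and No Synchronization]
{Kuramoto Networks without Spurious Local Minima that Fail to Synchronize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph of identical Kuramoto oscillators is called globally synchronizing in two different senses. One requires that every local minimum of the energy be synchronized. The other requires that almost every solution converge to a synchronized state. We show that the first property does not imply the second, using an explicit simple graph with 30 vertices. We then construct graphs of bounded degree with no spurious local minima on which the probability of synchronizing from random initial phases is exponentially small in the number of vertices. This is the smallest possible order. We also show that almost-global synchronization can fail when all non-flat second-order points are synchronized as well. These results settle two implications left open by Wu. The proofs use balanced partitions that contain every local minimum.
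\end{abstract}

\maketitle

\section{Introduction}

The homogeneous Kuramoto model is the gradient flow of an energy defined by a graph, and its global minima are the synchronized states. Much work has gone into deciding which graphs are \emph{globally synchronizing}. Taylor \cite{Taylor} showed that a large minimum degree suffices. The required degree was lowered in \cite{KST,LZ,LXB,LS}, bounded from below in \cite{Canale,OK1,TSS}, and recently determined in \cite{Critical}. Good expanders are globally synchronizing \cite{Expanders}, while random cubic graphs are not \cite{CGM}.

The term has two meanings in this literature. The \emph{dynamical} meaning is that almost every solution converges to a synchronized state \cite{Expanders,CGM,TSS}. The \emph{landscape} meaning is that there are no spurious local minima, that is, every local minimum is synchronized \cite{LZ,LXB,Wu}. The first implies the second. Many proofs give both, because they find a negative eigenvalue of the Hessian at every other equilibrium.

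Some recent proofs go beyond the Hessian, and then the distinction matters. Lepsveridze and Zhang \cite[Remark 1]{LZ} point it out, and O'Keeffe treats the two versions of the degree bound in separate papers \cite{OK2,OK3}. Wu \cite{Wu} proves the landscape property for distance-hereditary graphs, together with a second property: every non-flat second-order point is synchronized. Whether either property implies the dynamical one is left open in \cite[Section 1.2]{Wu}. Equilibria with a degenerate Hessian are known \cite{Sclosa,TSS}. To our knowledge, however, every earlier example of a connected simple graph that fails to synchronize has a spurious local minimum.

In this paper we show that both implications are false. Our main Theorem~\ref{main} has three parts. The first gives a graph with 30 vertices that has no spurious local minima, although an open set of solutions converges to a degenerate saddle. The graph is a ring of six $5$-cliques with one perfect matching removed. The second part gives a graph that has both of Wu's properties and still fails to synchronize. The third gives graphs of bounded degree, with $n$ vertices and no spurious local minima, that synchronize from random initial phases with probability at most $e^{-cn}$. Every connected graph synchronizes with probability at least $2^{-n}$, so the absence of spurious local minima improves this trivial bound at most in the base of the exponential.

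For general functions the first phenomenon is elementary, since $x^3$ has no local minimum and its critical point attracts a half-line. There are three difficulties in finding it on a graph. A simple graph has no parameter that can be tuned to a degeneracy. All other local minima have to be excluded. Finally, a degenerate saddle is fragile: a small push from the rest of the network can carry a solution past it, so many copies of an example need not make synchronization unlikely.

We meet the first difficulty with an identity for $\sin5\varphi$, which makes a hexagon with integer weights exactly degenerate. For the second we give a criterion under which every local minimum lies in the synchrony subspace of a balanced partition. For the third we choose the sizes of the classes so that external forcing can only push a solution away from the exit.

Balanced partitions were introduced into network dynamics in \cite{SGP}. We use the reduced systems for difference-coupled vector fields given by Neuberger, Sieben and Swift \cite{NSS}. Our criterion extends the synchronization of twin vertices used in \cite{CMR,WB}. Our passage from weighted to simple graphs is a variant of the spinning construction of Canale \cite{Canale}, who used it to transfer linearly stable equilibria. We need the opposite direction too, namely that the construction creates no new local minima.

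\section{Kuramoto Networks}

Our theorems concern simple graphs, but weights and masses appear in their quotients.

\begin{definition}
A \emph{network} is a finite connected simple graph with $n\ge2$ vertices, called \emph{cells}, together with a \emph{weight} $w_{ij}>0$ on each edge $ij$ and a \emph{mass} $m_i>0$ on each cell. A \emph{graph} is a network in which all weights and masses are $1$.
\end{definition}

Let $N(i)$ be the set of neighbors of $i$, and let $\T:=\R/2\pi\Z$. The \emph{Kuramoto system} and the \emph{energy} of a network are
\begin{equation}\label{kur}
m_i\dot\theta_i=\sum_{j\in N(i)}w_{ij}\sin(\theta_j-\theta_i),
\qquad
E(\theta):=\sum_{ij}w_{ij}\bigl(1-\cos(\theta_j-\theta_i)\bigr),
\end{equation}
where $\theta\in\T^n$ and the last sum is over the edges. System~(\ref{kur}) is the negative gradient flow of $E$ for the inner product $\langle u,u'\rangle_m:=\sum m_iu_iu_i'$. A \emph{rotation} adds the same constant to every phase, and it preserves $E$.

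At an equilibrium $\theta$ we have
\[
E(\theta+u)=E(\theta)+\tfrac12H_\theta(u)+T_\theta(u)+O(|u|^4),
\]
where
\begin{align*}
H_\theta(u)&:=\sum_{ij}w_{ij}\cos(\theta_j-\theta_i)(u_j-u_i)^2,\\
T_\theta(u)&:=-\frac16\sum_{ij}w_{ij}\sin(\theta_j-\theta_i)(u_j-u_i)^3.
\end{align*}
We also write $H_\theta$ for the Hessian matrix. Its diagonal entries are
\[
\lambda_i:=\sum_{j\in N(i)}w_{ij}\cos(\theta_j-\theta_i).
\]

\subsection{Notions of Global Synchronization}

The following notions are those of \cite{Wu}.

\begin{definition}
A state $\theta$ is \emph{synchronized} if all its phases are equal. It is a \emph{second-order point} if it is an equilibrium and $H_\theta$ is positive semidefinite. It is \emph{flat} if there is a non-constant $u\in\R^n$ such that $E(\theta+tu)=E(\theta)$ for all small $t$. We let $P(G)$ be the probability that the solution with uniformly random initial phases on the network $G$ converges to a synchronized state. We consider four properties of $G$.
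\begin{enumerate}
\item[\SO] Every second-order point is synchronized.
\item[\LM] Every local minimum of $E$ is synchronized.
\item[\NF] Every second-order point that is not flat is synchronized.
\item[\AG] $P(G)=1$.
\end{enumerate}
\end{definition}

Local minima are not assumed to be strict. Property \SO\ implies the other three, and the $4$-cycle shows that none of these implications can be reversed \cite[Section 1.2]{Wu}. Also \AG\ implies \LM, since a local minimum of an analytic function is Lyapunov stable for its gradient flow \cite{AK}.

We record three elementary lemmas. The reduction at a cut vertex in the last one goes back to \cite{CMglue}.

\begin{lem}\label{positive}
At a local minimum, $\lambda_i>0$ for every cell $i$.
\end{lem}

\begin{proof}
Let $e_i$ be the $i$th coordinate vector. At an equilibrium,
\[
E(\theta+te_i)=E(\theta)+\lambda_i(1-\cos t),
\]
so $\lambda_i\ge0$. If $\lambda_i=0$, then $\theta+te_i$ is a local minimum, and hence an equilibrium, for all small $t$. The equation of a neighbor $j$ then says that $\sin(\theta_i+t-\theta_j)$ does not depend on $t$, which is false.
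\end{proof}

\begin{lem}\label{chain}
Assume a network contains a path $i_0,\dots,i_k$ with $k\ge2$ whose edges have the same weight and whose interior cells have no other neighbors. At a second-order point there is a $\varphi\in[-\pi/2,\pi/2]$ such that $\theta_{i_j}-\theta_{i_{j-1}}=\varphi$ in $\T$ for $1\le j\le k$.
\end{lem}

\begin{proof}
The equations of the interior cells show that the $k$ differences have the same sine, so their cosines have the same absolute value. Suppose one cosine is negative, and let $i$ be an interior cell on that edge. Then $\lambda_i\le0$, while row $i$ of $H_\theta$ has a nonzero entry off the diagonal. This is impossible in a positive semidefinite matrix. Hence the cosines are nonnegative and equal.
\end{proof}

\begin{lem}\label{glue}
Assume a network is the union of two networks that share exactly one cell. If both satisfy \LM, then so does the union.
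\end{lem}

\begin{proof}
A small change of the phases in one part extends to the union by rotating the other part along with the shared cell. This does not change the energy of the other part. So a local minimum of the union restricts to a local minimum of each part.
\end{proof}

\subsection{One-Sided Equilibria}

\begin{definition}\label{onesided}
Let $\theta$ be a second-order point, and let
\[
\mathcal N:=\Bigl\{u\in\ker H_\theta\Bigm|\sum m_iu_i=0\Bigr\}.
\]
We call $\theta$ \emph{one-sided} if the restriction of $T_\theta$ to the unit sphere of $(\mathcal N,\langle\cdot,\cdot\rangle_m)$ has a nondegenerate local minimum at a point $\nu$ with $T_\theta(\nu)>0$. If $\dim\mathcal N=1$, this just means that $T_\theta$ is not identically zero on $\mathcal N$.
\end{definition}

Note that the definition is not affected if all weights, or all masses, are multiplied by a positive constant. Sign conditions on the first nonzero Taylor term along the kernel are a familiar source of slowly converging solutions \cite{AS}. We include a proof of the version we need.

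\begin{prop}\label{basin}
A one-sided equilibrium $\theta$ is not a local minimum, and there is a nonempty open set of initial states whose solutions converge to rotations of $\theta$. In particular, a network with a one-sided equilibrium does not satisfy \AG.
\end{prop}

\begin{proof}
We have $E(\theta-t\nu)<E(\theta)$ for small $t>0$. So $\theta$ is not a local minimum, and in particular it is not synchronized.

The set of $\theta+u$ with $\sum m_iu_i=0$ is invariant. It suffices to find a relatively open subset that is attracted to $\theta$, since its rotations then form an open set. Norms, gradients and orthogonality refer to $\langle\cdot,\cdot\rangle_m$. Write $u=r\nu+p+y$, where $p\in\mathcal N$, $p\perp\nu$ and $y\perp\mathcal N$.

Let $T$ be the restriction of $T_\theta$ to $\mathcal N$, let $Q$ be its Hessian operator at $\nu$, and let $\kappa:=3T(\nu)>0$. The hypothesis and Euler's identity give $\nabla T(\nu)=\kappa\nu$ and $Q\nu=2\kappa\nu$. They also give a $\sigma>0$ such that $\langle Qp,p\rangle_m\ge(\kappa+\sigma)|p|^2$ for $p\perp\nu$. Hence $Qp\perp\nu$ and
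\[
\nabla T(r\nu+p)=\kappa r^2\nu+rQp+O(|p|^2).
\]
There is a $\mu>0$ such that $H_\theta(y)\ge\mu|y|^2$. For $\eta,\delta\in(0,1)$ let
\[
U:=\{u\mid 0<r<\delta,\ |p|<\eta r,\ |y|<r^{3/2}\}.
\]
On the closure of $U$, the component of $\nabla E$ in $\mathcal N$ is $\nabla T(r\nu+p)+O(r^{5/2})$. Therefore
\begin{alignat*}{2}
\dot r&=-\kappa r^2+O(\eta^2r^2+r^{5/2}),\\
\tfrac{d}{dt}\bigl(|p|-\eta r\bigr)&\le-\sigma\eta r^2+O(\eta^2r^2+r^{5/2})
&\quad&\text{if }|p|=\eta r>0,\\
\tfrac{d}{dt}\bigl(|y|-r^{3/2}\bigr)&\le-\mu r^{3/2}+O(r^2)
&&\text{if }|y|=r^{3/2}>0,
\end{alignat*}
with constants independent of $\eta$ and $\delta$. Choose $\eta$ small and then $\delta$ small. The last two derivatives are then negative, and $-2\kappa r^2\le\dot r\le-\kappa r^2/2$. So a solution that starts in $U$ stays in $U$ and has $r\to0$. Thus $u\to0$.
\end{proof}

\section{Balanced Partitions and Local Minima}

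In this section we transfer properties of a small network to a graph.

\subsection{Quotient Networks}

Let $\calA$ be a partition of the cells of a graph $G$, and let $\DeltaA\subseteq\R^n$ be the subspace of vectors that are constant on each class. Its orthogonal complement $\DeltaA^\perp$ consists of the vectors with sum zero on each class.

\begin{definition}
The partition $\calA$ is \emph{balanced} if for all $A,B\in\calA$ the number $|N(i)\cap B|$ is the same for every $i\in A$. We denote this number by $d_B(A)$. The \emph{quotient network} $G/\calA$ has the classes as its cells. The mass of $A$ is $|A|$, and the weight between distinct classes is the number of edges joining them.
\end{definition}

If $\calA$ is balanced, then the states that are constant on classes form an invariant set, on which the system is
\[
\dot\theta_A=\sum_{B\in\calA}d_B(A)\sin(\theta_B-\theta_A);
\]
see \cite[Section 3]{NSS}. Multiplying by $|A|$ gives System~(\ref{kur}) for $G/\calA$. The energy of $G$ restricts to the energy of $G/\calA$, and we identify a state of $G/\calA$ with the corresponding state of $G$. The adjacency matrix $M$ of $G$ preserves $\DeltaA$ \cite{AD}.

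\subsection{Exclusion of Other Local Minima}

A balanced partition says nothing in general about equilibria outside its invariant set. The following quantity lets us control them.

\begin{definition}
Let $D\ge1$. A balanced partition $\calA$ has \emph{defect at most} $D$ if there is a symmetric matrix $R$ with $\sum_j|R_{ij}|\le D$ for all $i$, such that $M+I-R$ is constant on each block $A\times B$ with $A,B\in\calA$.
\end{definition}

\begin{example}\label{twins}
Let $G[K_r]$ be obtained from a graph $G$ by replacing each cell with an $r$-clique and each edge with a complete bipartite graph, as in \cite{CMexotic}. The partition into these cliques has defect at most $1$, with $R=0$. The quotient is $G$ with weights $r^2$ and masses $r$.
\end{example}

\begin{prop}\label{rigid}
Let $\calA$ be a balanced partition of a graph $G$ with defect at most $D$. Let $\theta$ be an equilibrium of $G$ such that $\lambda_i>2(D-1)$ for every cell $i$ whose class is not a singleton. Then the following hold.
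\begin{enumerate}
\item[$(1)$] $\theta$ is constant on each class.
\item[$(2)$] If $\theta$ is one-sided in $G/\calA$, then it is one-sided in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $v_i:=(\cos\theta_i,\sin\theta_i)\in\R^2$. The equilibrium equations say that
\begin{equation}\label{field}
(Mv)_i=\sum_{j\in N(i)}v_j=\lambda_iv_i.
\end{equation}
Let $\bar v_i$ be the average of $v$ over the class of $i$, and let $z:=v-\bar v$. Both coordinates of $z$ lie in $\DeltaA^\perp$, and both coordinates of $M\bar v$ lie in $\DeltaA$. A matrix that is constant on blocks annihilates $\DeltaA^\perp$, so $Mz=Rz-z$. The operator norm of $R$ is at most $D$. Hence
\[
\sum_i\lambda_i\,z_i\cdot v_i=\sum_iz_i\cdot(Mz)_i\le(D-1)\sum_i|z_i|^2.
\]
On the other hand,
\[
z_i\cdot v_i=\tfrac12|z_i|^2+\tfrac12\bigl(1-|\bar v_i|^2\bigr)\ge\tfrac12|z_i|^2.
\]
We have $z_i=0$ on singleton classes and $\lambda_i/2>D-1\ge0$ on the others. It follows that $z=0$.

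(2) Since $\theta$ is constant on classes and $\calA$ is balanced, $H_\theta$ preserves $\DeltaA$. By symmetry it preserves $\DeltaA^\perp$. The matrix with entries $(M+I-R)_{ij}\cos(\theta_j-\theta_i)$ is constant on blocks. So for nonzero $z\in\DeltaA^\perp$,
\begin{align*}
H_\theta(z)&=\sum_i(\lambda_i+1)z_i^2-\sum_{i,j}R_{ij}\cos(\theta_j-\theta_i)z_iz_j\\
&\ge\sum_i(\lambda_i+1-D)z_i^2>0.
\end{align*}
Thus $H_\theta$ is positive semidefinite and its kernel lies in $\DeltaA$. On $\DeltaA$, the forms $H_\theta$ and $T_\theta$ and the inner product are those of $G/\calA$.
\end{proof}

When $D=1$, Lemma~\ref{positive} shows that the hypothesis on $\lambda_i$ holds at every local minimum. For larger $D$ we obtain it from large cliques.

\subsection{Expansions}

\begin{definition}\label{expansion}
Let $W$ be a network with integer weights and masses, such that $m_i$ and $m_j$ divide $w_{ij}$ for each edge $ij$. Let
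\[
D:=\max_i\frac1{m_i}\sum_{j\in N(i)}w_{ij},
\]
and let $K$ be an integer with $K\ge8D+16$ and $K\ge\max w_{ij}$. An \emph{expansion} of $W$ is a graph made of disjoint cliques $C_i$ with $|C_i|=Km_i$, together with a biregular bipartite graph with $Kw_{ij}$ edges between $C_i$ and $C_j$ for each edge $ij$. A \emph{rooted expansion} has one more cell, the \emph{root}, whose neighbors are the cells of one chosen clique.
\end{definition}

Expansions exist. Take $C_i=\Z_K\times\{1,\dots,m_i\}$. For an edge $ij$ choose maps $\pi_i$ and $\pi_j$ from $\{1,\dots,w_{ij}\}$ onto $\{1,\dots,m_i\}$ and $\{1,\dots,m_j\}$, each with fibers of equal size. Join $(a,\pi_i(b))\in C_i$ to $(a+b,\pi_j(b))\in C_j$ for $a\in\Z_K$ and $1\le b\le w_{ij}$. These edges are distinct because $K\ge w_{ij}$.

The cliques, and the root if there is one, form a balanced partition with defect at most $D$. Here $R$ is the adjacency matrix of the edges between different cliques. The quotient is $W$ with all weights and masses multiplied by $K$, and with a pendant cell added in the rooted case.

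\begin{prop}\label{transfer}
Let $W$ be as in Definition~\ref{expansion}.
\begin{enumerate}
\item[$(1)$] If $W$ satisfies \LM, then so do its expansions and rooted expansions.
\item[$(2)$] If $W$ satisfies \NF, then so do its expansions.
\item[$(3)$] A one-sided equilibrium of $W$ is one-sided in each expansion.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be a second-order point of an expansion or rooted expansion. Let $C$ be one of the cliques, let $k:=|C|\ge8D+16$, and let $S:=\sum_{i\in C}v_i$, with $v_i$ as in Equation~(\ref{field}). Each cell of $C$ has at most $D+1$ neighbors outside $C$. We use the test vectors $\cos\theta$ and $\sin\theta$ of \cite{LXB}, set to zero outside $C$. Adding the two values of $H_\theta$ gives
\begin{align*}
0&\le\sum_{i,j\in C}\bigl(\cos(\theta_j-\theta_i)-\cos^2(\theta_j-\theta_i)\bigr)+k(D+1)\\
&\le|S|^2-\tfrac12k^2+k(D+1),
\end{align*}
because $\sum_{i,j\in C}\cos2(\theta_j-\theta_i)\ge0$. Hence $|S|\ge k/2$. Since $\lambda_i\ge0$, Equation~(\ref{field}) gives
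\[
\lambda_i\ge|S|-1-(D+1)\ge3D+6
\]
for $i\in C$. By Proposition~\ref{rigid}(1), $\theta$ is constant on classes. It is therefore a second-order point of the quotient, and it is a local minimum of the quotient if it is a local minimum of the graph.

This proves (1), using Lemma~\ref{glue} for the pendant cell. It also proves (2), since a non-constant flat direction of the quotient is a non-constant flat direction of the graph. For (3), a state that is constant on classes has $\lambda_i\ge K-1-D>2(D-1)$, so Proposition~\ref{rigid}(2) applies.
\end{proof}

\section{Two Degenerate Networks}

We now find all second-order points of the two networks in Figure~\ref{networks}.

\begin{figure}[ht]
\begin{tabular}{ccc}
\begin{tikzpicture}[cell/.style={circle,draw,inner sep=2pt}]
\foreach \j in {0,...,5}{\node[cell] (v\j) at (60*\j:1.9) {$\j$};}
\foreach \a/\b/\w in {0/1/5,1/2/5,2/3/5,3/4/5,4/5/5,5/0/4}
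{\draw (v\a) -- node[auto,swap] {\small$\w$} (v\b);}
\end{tikzpicture}
&\qquad&
\begin{tikzpicture}[cell/.style={circle,draw,inner sep=2pt}]
\foreach \j in {0,...,7}{\node[cell] (v\j) at (45*\j:1.9) {$\j$};}
\foreach \a/\b/\w in {0/1/5,1/2/5,2/3/5,3/4/5,4/5/5,5/6/6,6/7/3,7/0/3,0/5/1}
{\draw (v\a) -- node[auto,swap] {\small$\w$} (v\b);}
\end{tikzpicture}\\
(i)&&(ii)
\end{tabular}
\caption{The hexagon $W_6$ in (i) and the network $W_8$ in (ii). Cells are labeled inside the circles, and edges are labeled by their weights.}
\label{networks}
\end{figure}

\subsection{A Hexagon}

Let $W_6$ be the network in Figure~\ref{networks}(i), with any masses. Define $\alpha\in(\pi/4,\pi/3)$ by $\cos^2\alpha=3/8$, and let $\Theta_j:=j\alpha$ for $0\le j\le5$. The multiple angle formulas give
\begin{equation}\label{identity}
5\sin\varphi+4\sin5\varphi=\sin\varphi\,(8\cos^2\varphi-3)^2
\end{equation}
for all $\varphi$, and
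\begin{equation}\label{alpha}
4\sin5\alpha=-5\sin\alpha,\qquad 4\cos5\alpha=-\cos\alpha.
\end{equation}
For a vector $u$ we write
\[
d_j:=u_j-u_{j-1},\qquad d:=(d_1,\dots,d_5),\qquad s:=d_1+\dots+d_5.
\]

\begin{prop}\label{hexagon}
The network $W_6$ satisfies \LM, and $\Theta$ is a one-sided equilibrium.
\end{prop}

\begin{proof}
By Lemma~\ref{chain}, a second-order point has the form $\theta_j=j\varphi$ after a rotation, with $|\varphi|\le\pi/2$. Such a state is an equilibrium exactly when $5\sin\varphi+4\sin5\varphi=0$. By Equation~(\ref{identity}) this means $\varphi\in\{0,\alpha,-\alpha\}$. Equation~(\ref{alpha}) gives
\[
H_\Theta(u)=\cos\alpha\,\bigl(5|d|^2-s^2\bigr),\qquad
T_\Theta(u)=\frac{5\sin\alpha}{6}\Bigl(s^3-\sum_{j=1}^5d_j^3\Bigr).
\]
By the Cauchy--Schwarz inequality $H_\Theta(u)\ge0$, with equality exactly when all $d_j$ have a common value $r$. In that case $T_\Theta(u)=100r^3\sin\alpha$. So $\dim\mathcal N=1$ and $\Theta$ is one-sided. By Proposition~\ref{basin} and the symmetry $\theta\mapsto-\theta$, neither $\Theta$ nor $-\Theta$ is a local minimum.
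\end{proof}

\begin{example}\label{thirty}
Take six disjoint $5$-cliques $C_0,\dots,C_5$. Join every cell of $C_{j-1}$ to every cell of $C_j$ for $1\le j\le5$. Between $C_5$ and $C_0$ put all edges except those of one perfect matching. The resulting graph $G_{30}$ has 30 cells, 205 edges and minimum degree 13.

The six cliques form a balanced partition with defect at most $1$, where $-R$ is the adjacency matrix of the missing matching. The quotient has five edges of weight $25$ and one of weight $20$, so it is a multiple of $W_6$.
\end{example}

\begin{thm}\label{dense}
For every $r\ge1$, the graph $G_{30}[K_r]$ satisfies \LM\ but not \AG.
\end{thm}

\begin{proof}
By Lemma~\ref{positive} and Proposition~\ref{rigid}(1), a local minimum of $G_{30}$ is constant on the six cliques. It is then a local minimum of $W_6$, so it is synchronized by Proposition~\ref{hexagon}.

At $\Theta$ we have $\lambda_i=4+4\cos\alpha$ on $C_0\cup C_5$ and $\lambda_i=4+10\cos\alpha$ elsewhere. These numbers are positive, so $\Theta$ is one-sided in $G_{30}$ by Proposition~\ref{rigid}(2).

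The same two steps apply to the partition of $G_{30}[K_r]$ in Example~\ref{twins}, where the diagonal entries at $\Theta$ are $r-1+r\lambda_i>0$. Proposition~\ref{basin} completes the proof.
\end{proof}

\begin{rem}
A flat direction at $\Theta$ would have to annihilate both $H_\Theta$ and $T_\Theta$, and so would be constant. Thus $G_{30}$ does not satisfy \NF, and a different network is needed to separate \NF\ from \AG.
\end{rem}

\subsection{A Flat Equilibrium}

Let $W_8$ be the network in Figure~\ref{networks}(ii), with $m_0=2$ and all other masses equal to $1$. Let
\[
\Psi:=\frac\pi6\,(0,1,2,3,4,5,6,9).
\]

\begin{lem}\label{classify}
Up to rotation and the symmetry $\theta\mapsto-\theta$, every second-order point of $W_8$ is synchronized or equal to $\Psi$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{chain} to the paths $0,1,\dots,5$ and $6,7,0$, and call the two common differences $\varphi$ and $\beta$. Replacing $\theta$ by $-\theta$, we may assume $\varphi\in[0,\pi/2]$. Let $\psi:=\theta_6-\theta_5$. The equations of cells $0$ and $6$ are
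\[
f(\varphi):=5\sin\varphi+\sin5\varphi=3\sin\beta=6\sin\psi.
\]
Since $|\sin5\varphi|\le5\sin\varphi$, we have $\beta\in[0,\pi/2]$ and $0\le\sin\psi\le1/2$. The inequality $\lambda_6=6\cos\psi+3\cos\beta\ge0$ rules out $\cos\psi\le-\sqrt3/2$. So we may take $\psi\in[0,\pi/6]$.

The sum $5\varphi+\psi+2\beta$ is a multiple of $2\pi$ in $[0,11\pi/3]$. If it is $0$, then $\theta$ is synchronized. Assume it is $2\pi$, and write $\varphi=\pi/6+\eta$ and $\beta=\pi/2-\gamma$. Then
\begin{equation}\label{closing}
5\eta=\Bigl(\frac\pi6-\psi\Bigr)+2\gamma\ge0.
\end{equation}
We show that $\gamma=0$.

Since $f'(\varphi)=10\cos2\varphi\cos3\varphi$, the minimum of $f$ on $[\pi/6,\pi/2]$ is $f(\pi/4)=2\sqrt2$. Thus $3\cos\gamma\ge2\sqrt2$, and $\gamma\le\arcsin(1/3)<0.35$. From $\sin\psi=\frac12\cos\gamma$ and the mean value theorem,
\[
\frac\pi6-\psi\le\frac{1-\cos\gamma}{\sqrt3}\le\frac{\gamma^2}{2\sqrt3}\le0.11\gamma.
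\]
Equation~(\ref{closing}) now gives $\eta\le0.422\gamma<\pi/12$.

At $\pi/6$ we have $f=3$, $f'=0$ and $f''=-15$. On $[\pi/6,\pi/4]$ we have $f'''(\varphi)=-5\cos\varphi-125\cos5\varphi>0$. Hence
\[
3(1-\cos\gamma)=3-f(\varphi)\le\tfrac{15}2\eta^2\le1.34\gamma^2.
\]
But $3(1-\cos\gamma)\ge\frac32\gamma^2(1-\gamma^2/12)\ge1.48\gamma^2$. So $\gamma=0$, and then $\psi=\varphi=\pi/6$.
\end{proof}

\begin{prop}\label{octagon}
The network $W_8$ satisfies \LM\ and \NF, and $\Psi$ is a one-sided equilibrium.
\end{prop}

\begin{proof}
Substitution shows that $\Psi$ is an equilibrium. Its Hessian is
\[
H_\Psi(u)=\frac{\sqrt3}2\bigl(5|d|^2-s^2+6(u_6-u_5)^2\bigr)\ge0.
\]
Modulo constants, the kernel consists of the vectors
\[
u=(-5a,-3a,-a,a,3a,5a,5a,b),\qquad a,b\in\R.
\]
For such a vector,
\begin{align*}
T_\Psi(u)&=-\tfrac16\Bigl(\tfrac{25}2(2a)^3+\tfrac12(10a)^3+3(b-5a)^3+3(-5a-b)^3\Bigr)\\
&=25a^3+15ab^2.
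\end{align*}
The mean of $u$ with respect to the masses is $b/9$. After subtracting it, the squared norm is $120a^2+\frac89b^2$. In the chart $a=1$ of the unit sphere of $\mathcal N$, the function $T_\Psi$ is
\[
\frac{25+15b^2}{(120+\frac89b^2)^{3/2}}
=\frac{25}{120^{3/2}}\Bigl(1+\Bigl(\frac35-\frac1{90}\Bigr)b^2+O(b^4)\Bigr).
\]
This has a nondegenerate local minimum with positive value at $b=0$. So $\Psi$ is one-sided, and hence not a local minimum.

The two neighbors of cell $7$ have opposite phases and are joined to it with equal weights. Therefore $E(\Psi+te_7)$ is constant and $\Psi$ is flat. Both \LM\ and \NF\ now follow from Lemma~\ref{classify}.
\end{proof}

\begin{example}\label{flatgraph}
Double all the weights of $W_8$. Then Definition~\ref{expansion} applies with $D=24$ and $K=208$, and gives a graph with $1872$ cells. By Propositions~\ref{basin}, \ref{transfer} and \ref{octagon}, this graph satisfies \LM\ and \NF\ but not \AG.
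\end{example}

\section{Traps that Withstand Forcing}

In this section we build a graph that can stay out of synchrony no matter what is attached to it. We give $W_6$ the masses
\[
(m_0,\dots,m_5):=(4,1,1,1,1,2),
\]
and we let $E$ denote its energy. The vector $\nu:=(-2,-1,0,1,2,3)$ lies in the kernel of $H_\Theta$ and satisfies $\sum m_j\nu_j=0$. The position along the kernel is measured by
\[
x(u):=\langle\nu,u\rangle_m=8d_1+9d_2+9d_3+8d_4+6d_5.
\]
Solutions approach $\Theta$ from the side $x>0$ and leave it on the side $x<0$. The masses are chosen for two reasons. Since $\nu_2=0$, a force on cell $2$ does not enter the equation for $x$. Moreover, near $\Theta$ the flow cannot cross the hyperplane $x=0$ toward the exit, as the next lemma shows.

We write $u^\circ$ for $u$ minus its mean with respect to the masses, and we put $\|u\|_*^2:=\langle u^\circ,u^\circ\rangle_m$. Note that $\|u\|_*$ and $|d|$ are comparable.

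\begin{lem}\label{barrier}
There are $\delta\in(0,1/10]$ and $\kappa>0$ such that
\begin{enumerate}
\item[$(1)$] $\sum_j\nu_j\,\partial_jE(\Theta+u)\le|x(u)|$ whenever $\|u\|_*\le\delta$;
\item[$(2)$] $\sum_ju_j\,\partial_jE(\Theta+u)\ge\kappa$ whenever $\|u\|_*=\delta$ and $x(u)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum in (1) is $5\sum_{j=1}^5\sin(\alpha+d_j)+20\sin(5\alpha+s)$. Its constant and linear terms vanish by Equation~(\ref{alpha}), and it equals
\[
-\frac{5\sin\alpha}2\bigl(|d|^2-5s^2\bigr)+O(|d|^3).
\]
We have $s=\frac18x+b\cdot d$, where $b:=\frac18(0,-1,-1,0,2)$ and $|b|^2=\frac3{32}$. Hence
\[
|d|^2-5s^2\ge\tfrac{17}{32}|d|^2-C|x||d|
\]
for a constant $C$. This gives (1) for all small $\delta$.

The sum in (2) does not change when a constant is added to $u$. So we may write $u=r\nu+y$, where $r\ge0$ and $y$ is orthogonal, for $\langle\cdot,\cdot\rangle_m$, to $\nu$ and to the constants. There is a $\mu>0$ with $H_\Theta(u)\ge\mu|y|^2$. The sum is $H_\Theta(u)+3T_\Theta(u)+O(|u|^4)$, which is at least
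\[
\mu|y|^2+300r^3\sin\alpha-C'\bigl(r^2|y|+|y|^3+r^4\bigr)
\]
for a constant $C'$ and small $u$. We have $C'r^2|y|\le\frac12\mu|y|^2+O(r^4)$, so this is positive for all small $u\ne0$. Fix a small $\delta$. Then (2) follows by compactness.
\end{proof}

\begin{definition}\label{trapdef}
Fix a multiple $q$ of $4$ with $q\kappa>2\delta$, and multiply the weights of $W_6$ by $q$. The \emph{trap} $B$ is a rooted expansion of this network in which the root is joined to the clique $C_2$.
\end{definition}

Here $D=10q$, and $B$ has $10K$ cells besides the root. By Propositions~\ref{transfer} and \ref{hexagon}, the trap satisfies \LM.

\begin{thm}\label{trap}
There is a nonempty open set $U\subseteq\T^{10K}$ with the following property. Let the phase of the root of $B$ be an arbitrary continuous function of time, and let the other cells obey System~(\ref{kur}) with initial phases in $U$. Then the phase of every cell of $C_1$ exceeds the phase of every cell of $C_0$ by an angle in $[\alpha-0.4,\alpha+0.4]$ for all $t\ge0$.
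\end{thm}

\begin{proof}
We lift the phases to $\R$ and write
\[
\theta_a=\Theta_j+u_j+z_a\qquad(a\in C_j),
\]
where $z$ has sum zero on each clique. Let $\|z\|$ be the Euclidean norm, and let $U$ be the image in $\T^{10K}$ of the nonempty open set defined by
\begin{equation}\label{region}
\|z\|<\tfrac1{10},\qquad x(u)>9\|z\|^2,\qquad\|u\|_*<\delta.
\end{equation}
These inequalities imply the stated bound on phase differences, so it suffices to show that they persist. Suppose they first fail at time $t_0$. They hold weakly on $[0,t_0]$, and we work on this interval.

First we estimate $z$. Split the vector field as $F^{\mathrm{in}}+F^{\mathrm{out}}$, where $F^{\mathrm{in}}$ comes from the edges inside the cliques. Since $t\sin t\ge t^2/2$ for $|t|\le1$,
\[
z\cdot F^{\mathrm{in}}(\theta)=-\sum_j\sum_{\{a,b\}\subseteq C_j}(z_a-z_b)\sin(z_a-z_b)\le-\frac K2\|z\|^2.
\]
The partition is balanced, so $F^{\mathrm{out}}(\theta-z)$ is constant on each clique, whatever the phase of the root. The Jacobian of $F^{\mathrm{out}}$ is symmetric and has absolute row sums at most $2D+1$. Hence
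\[
z\cdot F^{\mathrm{out}}(\theta)=z\cdot\bigl(F^{\mathrm{out}}(\theta)-F^{\mathrm{out}}(\theta-z)\bigr)\le(2D+1)\|z\|^2.
\]
Since $K-4D-2\ge q+1$, we obtain
\begin{equation}\label{decay}
\tfrac d{dt}\|z\|^2\le-(q+1)\|z\|^2.
\end{equation}
So the first inequality in (\ref{region}) holds at $t_0$.

Next we add the equations of the cells in $C_j$ and divide by $K$. The edges inside $C_j$ cancel. On an edge $ab$ between two cliques we expand the sine in $z_b-z_a$. The linear terms sum to zero by biregularity, and each remainder has absolute value at most $z_a^2+z_b^2$. This gives
\begin{equation}\label{means}
m_j\dot u_j=-q\,\partial_jE(\Theta+u)+f_j+\rho_j,
\qquad|\rho_j|\le\frac DK\|z\|^2\le\|z\|^2.
\end{equation}
The term $f_j$ comes from the root, so $|f_2|\le1$ and $f_j=0$ for $j\ne2$.

Multiply Equation~(\ref{means}) by $\nu_j$ and sum over $j$. Since $\nu_2=0$, $\sum|\nu_j|=9$ and $x\ge0$, Lemma~\ref{barrier}(1) gives $\dot x\ge-qx-9\|z\|^2$. With (\ref{decay}) this yields
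\[
\tfrac d{dt}\bigl(x-9\|z\|^2\bigr)\ge-q\bigl(x-9\|z\|^2\bigr).
\]
So the second inequality in (\ref{region}) holds at $t_0$.

The only remaining possibility is $\|u(t_0)\|_*=\delta$. Multiply Equation~(\ref{means}) by $u_j^\circ$ and sum over $j$. Since $|u_j^\circ|\le\delta$, Lemma~\ref{barrier}(2) gives
\[
\tfrac12\tfrac d{dt}\|u\|_*^2\le-q\kappa+\delta+6\delta\|z\|^2\le-q\kappa+2\delta<0
\]
at $t_0$. This is impossible, because $\|u\|_*<\delta$ before $t_0$.
\end{proof}

\section{Comparison of the Four Properties}

We first recall the well-known bound that comes from phases in a half circle.

\begin{prop}\label{lower}
Every graph $G$ with $n$ cells satisfies $P(G)\ge2^{-n}$.
\end{prop}

\begin{proof}
Assume all initial phases lie in $(0,\pi)$. The largest phase cannot increase and the smallest cannot decrease. By \L ojasiewicz's theorem on analytic gradient flows (see \cite{AK}), the solution converges to an equilibrium with phases in $(0,\pi)$. At this equilibrium, every neighbor of a cell of largest phase has the same phase. Since $G$ is connected, the equilibrium is synchronized.
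\end{proof}

We can now assemble the main theorem. Recall that our graphs are connected, simple and unweighted.

\begin{thm}\label{main}
The following hold for the homogeneous Kuramoto model.
\begin{enumerate}
\item[$(1)$] For every positive multiple $n$ of $30$ there is a graph with $n$ cells and minimum degree $\frac7{15}n-1$ that satisfies \LM\ but not \AG.
\item[$(2)$] There is a graph that satisfies both \LM\ and \NF\ but not \AG.
\item[$(3)$] There are constants $c>0$ and $n_0$ such that for every $n\ge n_0$ some graph $G$ with $n$ cells and maximum degree at most $n_0$ satisfies \LM\ and
\[
2^{-n}\le P(G)\le e^{-cn}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The graph $G_{30}[K_r]$ of Theorem~\ref{dense} has $30r$ cells and minimum degree $14r-1$.

(2) This is Example~\ref{flatgraph}.

(3) Let $n_0:=10K+1$ be the number of cells of the trap, and let $k:=\lfloor n/n_0\rfloor\ge n/(2n_0)$. Take $k$ disjoint copies of the trap. Join their roots and $n-kn_0$ further cells in a path. The resulting graph $G$ has $n$ cells and maximum degree at most $n_0$. A single edge satisfies \LM, so $G$ satisfies \LM\ by repeated use of Lemma~\ref{glue}.

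Let $p>0$ be the normalized measure of the set $U$ in Theorem~\ref{trap}. Along a solution on $G$, the phase of each root is a continuous function of time. So the solution does not synchronize if the non-root cells of at least one copy start in $U$. These $k$ events involve disjoint sets of cells and are independent. Hence
\[
P(G)\le(1-p)^k\le e^{-pn/(2n_0)}.
\]
The lower bound is Proposition~\ref{lower}.
\end{proof}

\begin{rem}
The path in the last proof plays no special role. If a trap is attached by its root to each of $k$ cells of any graph satisfying \LM, then the result satisfies \LM\ and synchronizes with probability at most $(1-p)^k$.
\end{rem}

\section{Conclusion}

The landscape and dynamical definitions of global synchronization describe different classes of simple graphs. A proof that excludes spurious local minima, with or without the non-flat second-order points, therefore needs a further argument at the degenerate equilibria before it says anything about typical solutions. Theorem~\ref{main}(3) shows that such equilibria can capture all but an exponentially small part of phase space.

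We have not tried to minimize the sizes of our examples, and we do not know the smallest graph that satisfies \LM\ but not \AG. We also do not know whether $P(G)$ can be exponentially small when \NF\ is required along with \LM. Our graphs contain long induced cycles, so they do not decide whether the distance-hereditary graphs of \cite{Wu} satisfy \AG.

\begin{thebibliography}{99}

\bibitem{Expanders}
P.~Abdalla, A.~S. Bandeira, M.~Kassabov, V.~Souza, S.~H. Strogatz, and A.~Townsend.
Expander graphs are globally synchronizing.
\emph{Adv. Math.}, 488:110773, 2026.

\bibitem{AK}
P.-A. Absil and K.~Kurdyka.
On the stable equilibrium points of gradient systems.
\emph{Systems Control Lett.}, 55(7):573--577, 2006.

\bibitem{AS}
D.~Adams and L.~Simon.
Rates of asymptotic convergence near isolated singularities of geometric extrema.
\emph{Indiana Univ. Math. J.}, 37:225--254, 1988.

\bibitem{AD}
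M.~A.~D. Aguiar and A.~P.~S. Dias.
The lattice of synchrony subspaces of a coupled cell network: characterization and computation algorithm.
\emph{J. Nonlinear Sci.}, 24:949--996, 2014.

\bibitem{Canale}
E.~A. Canale.
From weighted to unweighted graphs in synchronizing graph theory.
arXiv:2209.06362, 2022.

\bibitem{CMglue}
E.~Canale and P.~Monz\'on.
Gluing Kuramoto coupled oscillators networks.
In \emph{Proceedings of the 46th IEEE Conference on Decision and Control}, 2007.

\bibitem{CMexotic}
E.~A. Canale and P.~Monz\'on.
Exotic equilibria of Harary graphs and a new minimum degree lower bound for synchronization.
\emph{Chaos}, 25:023106, 2015.

\bibitem{CMR}
E.~Canale, P.~Monz\'on, and F.~Robledo.
Global synchronization properties for different classes of underlying interconnection graphs for Kuramoto coupled oscillators.
In \emph{Future Generation Information Technology}. Springer, 2009.

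\bibitem{CGM}
C.~Carvallo, P.~Groisman, and D.~Mitsche.
Random 3-regular graphs are not globally synchronizing.
arXiv:2610.09135, 2026.

\bibitem{Critical}
The critical connectivity of Kuramoto networks is $0.6929077\ldots$
Preprint, arXiv:2612.25900, 2026.

\bibitem{KST}
M.~Kassabov, S.~H. Strogatz, and A.~Townsend.
Sufficiently dense Kuramoto networks are globally synchronizing.
\emph{Chaos}, 31:073135, 2021.

\bibitem{LZ}
S.~Lepsveridze and S.~Zhang.
Graphs with connectivity $3/4-\varepsilon$ are globally synchronizing.
arXiv:2608.20010, 2026.

\bibitem{LXB}
S.~Ling, R.~Xu, and A.~S. Bandeira.
On the landscape of synchronization networks: a perspective from nonconvex optimization.
\emph{SIAM J. Optim.}, 29(3):1879--1907, 2019.

\bibitem{LS}
J.~Lu and S.~Steinerberger.
Synchronization of Kuramoto oscillators in dense networks.
\emph{Nonlinearity}, 33(11):5905, 2020.

\bibitem{NSS}
J.~M. Neuberger, N.~Sieben, and J.~W. Swift.
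Synchrony and anti-synchrony for difference-coupled vector fields on graph network systems.
arXiv:1805.04144, 2018.

\bibitem{OK1}
K.~P. O'Keeffe.
Beyond 11/16: dense Kuramoto networks that resist synchrony.
arXiv:2610.21271, 2026.

\bibitem{OK2}
K.~P. O'Keeffe.
Below 3/4: the critical connectivity of Kuramoto networks is at most 0.717.
arXiv:2611.40684, 2026.

\bibitem{OK3}
K.~P. O'Keeffe.
Below 3/4: Kuramoto networks with connectivity 0.717 are globally synchronizing.
arXiv:2612.02130, 2026.

\bibitem{Sclosa}
D.~Sclosa.
Completely degenerate equilibria of the Kuramoto model on networks.
Preprint, 2021.

\bibitem{SGP}
I.~Stewart, M.~Golubitsky, and M.~Pivato.
Symmetry groupoids and patterns of synchrony in coupled cell networks.
\emph{SIAM J. Appl. Dyn. Syst.}, 2(4):609--646, 2003.

\bibitem{Taylor}
R.~Taylor.
There is no non-zero stable fixed point for dense networks in the homogeneous Kuramoto model.
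\emph{J. Phys. A}, 45(5):055102, 2012.

\bibitem{TSS}
A.~Townsend, M.~Stillman, and S.~H. Strogatz.
Dense networks that do not synchronize and sparse ones that do.
\emph{Chaos}, 30:083142, 2020.

\bibitem{Wu}
H.~Wu.
Simple cuts, simple landscapes: global synchronization and rank-width-one matrices.
arXiv:2610.38670, 2026.

\bibitem{WB}
H.~Wu and U.~Brandes.
Threshold graphs are globally synchronizing.
Preprint, 2025.

\end{thebibliography}

\end{document}
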